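\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{cnv}[thm]{Convention}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\MS}{\mathrm{MString}}
\newcommand{\MUs}{\mathrm{MU}\langle 6\rangle}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mfg}{\mathcal{M}_{\mathrm{FG}}}
\newcommand{\Mell}{\mathcal{M}_{\mathrm{ell}}}
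\newcommand{\Mth}{\mathcal{M}_{\Theta}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{Splitting the periodic Witten genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, at every prime $p$, the string orientation of $\TMF$ has a $p$-adic section once we invert a suitable string bordism class whose Witten genus is a power of the discriminant. It has a $K(2)$-local section with nothing inverted. We also show that the Conner--Floyd theorem does not extend to string bordism and $\TMF$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An orientation turns manifolds into classes in a homology theory, and in good cases the theory can be recovered from the manifolds. The model case is the Atiyah--Bott--Shapiro orientation $\mathrm{MSpin}\to\mathrm{ko}$. Anderson, Brown and Peterson \cite{ABP} showed that it has a section at the prime $2$. Hopkins and Hovey \cite{HH} went on to prove an isomorphism of Conner--Floyd type,
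\[\mathrm{MSpin}_*(X)\otimes_{\mathrm{MSpin}_*}\mathrm{KO}_*\cong \mathrm{KO}_*(X).\]

At height two, the corresponding map is the $\Einf$-refinement of the Witten genus constructed by Ando, Hopkins and Rezk \cite{AHR},
\[\sigma:\MS\to\tmf\to\TMF.\]
This paper concerns the same two questions for $\sigma$. Does it split? And is the Conner--Floyd map
\[c_X:\MS_*(X)\otimes_{\MS_*}\TMF_*\to\TMF_*(X)\]
an isomorphism?

\subsection{The splitting problem}

The map $\MS\to\tmf$ is surjective on homotopy groups, by Hopkins--Mahowald and Devalapurkar \cite{Hop,Dev1}. It cannot split at an odd prime $p$, since $H_*(\MS;\F_p)$ is concentrated in even degrees and $H_*(\tmf;\F_p)$ is not. At the prime $2$ it is expected to split, and Devalapurkar \cite{Dev2} has deduced this from other conjectures.

The problem has therefore been approached one height at a time. Height one was studied by Laures \cite{Lau}. At height two and $p=2$, Laures and Schuster \cite{LS} split $\MS$ into Morava $E$-theories after smashing with a spectrum related to the Thom spectrum of $\Omega SU(4)$. Tokic \cite{Tok} does so after a finite Galois extension of the $K(2)$-local sphere. At $p=3$, Hovey and Ravenel \cite{HR} split $\MS$ into copies of $\mathrm{BP}$ after smashing with a finite complex. In each case the auxiliary factor removes the torsion, and the summands obtained are complex orientable. To our knowledge, $\TMF$ itself was not known to be a summand at $2$ or $3$, even $K(2)$-locally.

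\subsection{Results}

Our main theorem solves the periodic form of the splitting problem.

\begin{thm}\label{thm:main}
For every prime $p$ there is a class $\delta\in\pi_*\MS_{(p)}$, whose Witten genus is a power of $\Delta$, such that the map of spectra
\[\sigma:\MS_{(p)}[\delta^{-1}]^\wedge_p\to\TMF^\wedge_p\]
has a section.
\end{thm}

In the course of the proof we settle the $K(2)$-local problem.

\begin{thm}\label{thm:K2}
At every prime, $L_{K(2)}\MUs\to L_{K(2)}\TMF$ has a section. Consequently, so does $L_{K(2)}\MS\to L_{K(2)}\TMF$.
\end{thm}

This is a case of a splitting criterion which holds at all heights (Theorem \ref{thm:criterion}).

\begin{cor}
For every spectrum $X$ and every $a\geq1$, the map
\[\MS_*(X;\Z/p^a)[\delta^{-1}]\to\TMF_*(X;\Z/p^a)\]
has a natural section. If $X$ is rationally trivial, then $c_X$ is surjective.
\end{cor}

\begin{proof}
Smashing with a $p$-primary torsion spectrum does not distinguish a spectrum from its $p$-completion, and a rationally trivial spectrum is the sum of its $p$-primary parts. Now apply Theorem \ref{thm:main}.
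\end{proof}

Nevertheless, the second question has a negative answer.

\begin{thm}\label{thm:CF}
For $p=2$ and for $p=3$, there is a finite complex $X$ such that $c_X$ is not injective after localization at $p$.
\end{thm}

In this respect $\sigma$ behaves like $\mathrm{MSU}\to\mathrm{KO}$, which was studied by Ochanine \cite{Och}.

\begin{rmk}
The proof of Theorem \ref{thm:main} shares two ideas with Senger's construction of $\Einf$-complex orientations in heights at most two \cite{Sen}, which was inspired by work of Balderrama. Senger kills an obstruction group by a parity argument, whose input is the evenness of the Morava $K$-theory of certain classifying spaces. He checks the remaining condition at a supersingular point, using the rigidity of theta structures on elliptic curves.

We apply two similar steps to the obstruction to a section of $\sigma$, in place of the Hopkins--Lawson obstructions considered in \cite{Sen}. The evenness input is the computation of $K(1)_*\mathrm{BString}$ and $K(2)_*\mathrm{BString}$ by Kitchloo and Laures \cite{KL}. For $p\geq5$, parity kills the obstruction group. For $p=2,3$, it shows that the group is annihilated by a lift of a power of $v_1$, so that the obstruction is detected at the supersingular point. There we use the fact that an elliptic curve can be reconstructed from the cubical structure on its formal group.
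\end{rmk}

\subsection{Further questions}

We do not prove the connective splitting at $2$. Our argument needs $\delta$ to be inverted in order to remove the heights above two.

\begin{qst}
Can a $K(2)$-local section at $p=2$ be chosen to come from a map $\tmf\to\MS^\wedge_2$?
\end{qst}

\begin{qst}
Does Theorem \ref{thm:main} hold without $p$-completion? What are the other indecomposable summands of $L_{K(2)}\MS$?
\end{qst}

\section{Cubical structures and Weierstrass equations}\label{sec:cubical}

In this section we extract Weierstrass coordinates from a cubical structure on an arbitrary formal group. The construction is an integral form of the classical expression of $\wp$ as a second logarithmic derivative. We write $\MP$ for periodic complex bordism, $\Mfg$ for the stack of formal groups, and $\omega$ for the line bundle of invariant differentials.

\begin{rec}[Ando--Hopkins--Strickland \cite{AHS}]
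Let $G$ be a formal group and $I$ the ideal sheaf of its origin. A \emph{cubical structure} $s$ on $G$ is a trivialization of the line bundle
\[\frac{I_0\otimes I_{a+b}\otimes I_{a+c}\otimes I_{b+c}}{I_a\otimes I_b\otimes I_c\otimes I_{a+b+c}}\]
on $G^3$ which is rigid, symmetric and satisfies a cocycle condition. A coordinate $z$ determines a cubical structure $s_z$. Any other has the form $u\cdot s_z$, where the unit $u(a,b,c)$ equals $1$ when one of its arguments is $0$.

The $\MP_*$-module $\MP_*\MUs$ is even and free, and $\Lambda=\MP_0\MUs$ classifies triples $(G,z,s)$. We write $\Mth$ for the associated stack of pairs $(G,s)$. It is affine over $\Mfg$.
\end{rec}

\begin{rec}[\cite{AHS,AHR,MatH,MM}]\label{rec:TMF}
The map $\Mell\to\Mfg$ is flat and affine. The ring $\MP_*\TMF$ is even, and $\MP_0\TMF$ classifies elliptic curves $C$ with a coordinate on $\widehat C$. The ideal sheaf of the origin of $C$ has a unique cubical structure. The map $\Mell\to\Mth$ induced by $\MUs\to\MS\to\TMF$ restricts this structure to $\widehat C$.
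\end{rec}

\begin{cnstr}
Let $(G,z,s)$ be defined over a ring $B$, and write $s=u\cdot s_z$. Put $z_1=z(a)$, $z_2=z(b)$ and $z=z(c)$, and consider
\[f=u(a,b,c)^{-1}\,\frac{z(c)\,z(a+b+c)}{z(a+c)\,z(b+c)}\in B(\!(z)\!)[\![z_1,z_2]\!].\]
We have $f=1$ when $z_1=0$ or $z_2=0$. Hence there are $x,y\in B(\!(z)\!)$ with
\[f\equiv 1-x\,z_1z_2-y\,z_1^2z_2 \mod (z_1^3,z_2^2).\]
After the substitution $z_i=zt_i$, the series $f$ lies in $B[\![z,t_1,t_2]\!]$ and reduces modulo $z$ to $(1+t_1+t_2)/((1+t_1)(1+t_2))$. Therefore
\[x=z^{-2}+O(z^{-1}),\qquad y=-z^{-3}+O(z^{-2}).\]
A \emph{frame} of $(G,s)$ is a pair of the form $(\lambda^2x+r,\ \lambda^3y+\lambda^2qx+t)$, with $\lambda\in B^\times$ and $q,r,t\in B$. Frames form a torsor under the group of Weierstrass substitutions. For every frame $(x,y)$, the function $-x/y$ is a coordinate on $G$.
\end{cnstr}

\begin{lem}\label{lem:frames}
\begin{enumerate}
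\item The set of frames does not depend on $z$.
\item The stack of pairs $(G,s)$ equipped with a frame is an affine scheme.
\item An automorphism $g$ of $(G,s)$ with $g^*z\equiv z \bmod z^5$ is the identity.
\item If $(G,s)$ comes from an elliptic curve $C$, then its frames are the expansions at the origin of the Weierstrass coordinates of $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Replacing $z$ by $vz$, for a unit $v$, multiplies $f$ by $v(0)v(a+b)/(v(a)v(b))$. This adds constants to $x$ and $y$. Rewriting $z_1$ and $z_2$ in the new coordinate then changes $(x,y)$ by a Weierstrass substitution.

(2) The tuples $(G,z,s,x,y)$ are classified by the product of $\Spec\Lambda$ with the group of substitutions. The stack in question is the closed subscheme on which $z=-x/y$.

(3) Since $(g^*x,g^*y)$ is a frame, $g^*x-x$ and $g^*y-y$ are linear combinations of $1$, $x$ and $y$. Both vanish at the origin, so both are zero. Thus $g$ fixes the coordinate $-x/y$.

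(4) Let $D=\Spec B[z_1,z_2]/(z_1^3,z_2^2)\subset\widehat C^2$. The structure $s$ is defined on all of $C^3$. Hence $f$ is the expansion of a generator of the fractional ideal $I_cI_{a+b+c}I_{a+c}^{-1}I_{b+c}^{-1}$ on $D\times C$. This is the unit ideal on $D\times(C\smallsetminus0)$. So $x$ and $y$ are regular functions on $C\smallsetminus0$, and their leading terms show that they are Weierstrass coordinates.
\end{proof}

\begin{cnstr}\label{cnstr:curve}
Let $(x,y)$ be a frame and put $z=-x/y$. The functions $xy,x^2,y,x,1$ have poles of orders $5,4,3,2,0$, with unit leading coefficients. So there are unique elements $a_1,a_2,a_3,a_4,a_6,\varrho\in B$ with
\[\Phi:=y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6=\varrho z^{-1}+O(z).\]
For a second frame $(x',y')$, with scaling factor $\lambda$, the function $\lambda^6\Phi$ is a Weierstrass polynomial in $x',y'$ with at most a simple pole. Hence $\Phi'-\lambda^6\Phi$ is constant. It follows that $\varrho\,(dz)^5$ is a well-defined section of $\omega^5$ on $\Mth$.

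Where $\varrho=0$, the constant vanishes. On this closed substack the $a_i$ therefore define a Weierstrass cubic $C(G,s)$, functorially in $(G,s)$. Its Weierstrass coordinates correspond to the frames of $(G,s)$, and its line of invariant differentials is $\omega$. By Lemma \ref{lem:frames}(4), the map $\Mell\to\Mth$ lands in the locus $\varrho=0$, and $C(\widehat C,s)\cong C$ naturally. For a general pair, the formal group of $C(G,s)$ need not be $G$.
\end{cnstr}

\begin{lem}\label{lem:onto}
Let $\widetilde\Delta\in\Lambda$ be the discriminant of the $a_i$ attached to the frame of the universal coordinate. Then $\Lambda[\widetilde\Delta^{-1}]\to\MP_0\TMF$ is surjective.
\end{lem}

\begin{proof}
The image contains the $a_i$, the inverse of their discriminant, and the coefficients of the universal coordinate as a power series in $-x/y$. So the universal elliptic curve with coordinate is defined over the image, and the identity of $\MP_0\TMF$ factors through it.
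\end{proof}

\section{Splitting at a single height}\label{sec:local}

In this section we prove Theorem \ref{thm:K2}.

\begin{cnv}
Throughout the section, spectra, tensor products and colimits are $K(n)$-local. Fix a formal group $G_0$ of height $n$ over $\F_p$ whose automorphisms are all defined over $k=\F_{p^n}$. Let $E$ be its Lubin--Tate theory over $k$, let $\GG=\Aut(G_0)\rtimes\mathrm{Gal}(k/\F_p)$, and let $K=E/\m$. If $K_*Y$ is even, then $E^\vee_*Y$ is pro-free and $K_*Y=E^\vee_*Y/\m$ \cite[Proposition 8.4]{HSt}. The group $\GG$ acts on this quotient with open stabilizers.
\end{cnv}

\begin{thm}\label{thm:criterion}
Let $M$ be a $K(n)$-local $\Einf$-ring such that $K_*M$ is even and some open subgroup of $\GG$ acts freely on the geometric points of $\Spec K_0M$. Let $Y=\prod_jE^{hF_j}$ be a finite product, where the subgroups $F_j\subset\GG$ are finite. Then a map of homotopy ring spectra $\sigma:M\to Y$ has a section if and only if $K_0\sigma$ is surjective.
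\end{thm}

For $\mathrm{BP}$, splittings of this kind go back to Hovey and Sadofsky \cite{HSa}.

\begin{proof}[Proof of Theorem \ref{thm:K2} assuming Theorem \ref{thm:criterion}]
Let $G_0$ be the formal group of a supersingular curve over $\F_p$ whose Frobenius has square $-p$. Then $L_{K(2)}\TMF$ is a product $Y$ as above, indexed by the supersingular points of $\Mell$ \cite{Beh}. Take $M=L_{K(2)}\MUs$. The geometric points of $\Spec K_0M$ are cubical structures on $G_0$. By Lemma \ref{lem:frames}(3), the open subgroup of automorphisms congruent to $z$ modulo $z^5$ acts freely on them.

By Lemma \ref{lem:onto}, $K_0M[\widetilde\Delta^{-1}]\to K_0Y$ is surjective. The target is a ring of functions with values in the finite field $k$, so the inverse of $\widetilde\Delta$ there is a power of $\widetilde\Delta$. Hence $K_0\sigma$ is surjective.
\end{proof}

\subsection{Lifting invariant functions}

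Necessity in Theorem \ref{thm:criterion} is clear, so assume that $K_0\sigma$ is surjective. Write $B=K_0M$.

\begin{rec}[Devinatz--Hopkins \cite{DH}; see also \cite{MatG}]
To each finite continuous $\GG$-set $X$ there is contravariantly associated an $\Einf$-ring $S(X)$, with $S(\GG/U)=E^{hU}$ and $E^\vee_*S(X)=\Map(X,E_*)$. If $N$ is open and normal in $U$, then $E^{hU}\to E^{hN}$ is a faithful $U/N$-Galois extension. For a map $X'\to X$, the $S(X)$-module $S(X')$ is dualizable.

Put $X_\infty=\coprod_j\GG/F_j$ and $X_i=N_i\backslash X_\infty$, where the $N_i$ are decreasing open normal subgroups with trivial intersection. Then $Y=\operatorname{colim}S(X_i)$, and $K_0Y$ is the ring $C(X_\infty,k)$ of continuous functions.
\end{rec}

Set $M(X)=M\otimes S(X)$ and $B(X)=K_0M(X)=\Map(X,B)$. For $X'\to X$, dualizability provides an $M(X)$-linear trace $\tr:M(X')\to M(X)$. Traces commute with base change, so the induced map $\Tr:B(X')\to B(X)$ is summation over the fibers.

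We will use a standard fact about a profinite group acting on a ring with open stabilizers: the geometric points of the invariant ring are the orbits of geometric points of the ring. It follows from the case of a finite group by compactness.

\begin{lem}\label{lem:power}
If $h\in B(X)^{\GG}$, then $h^{p^e}$ is in the image of $\pi_0M(X)$ for all large $e$.
\end{lem}

\begin{proof}
We may assume that $X=\GG/U$, so that $h\in B^U$. Choose an open normal subgroup $N\subset U$ acting freely on the geometric points of $B$. For $N'$ open and normal in $N$, the extension $B^N\to B^{N'}$ is Galois with group $N/N'$. Hence every discrete $B$-module with a semilinear action of $N$ has no higher continuous cohomology.

Apply this to the quotients $\m^iE^\vee_tM/\m^{i+1}E^\vee_tM$. We find that $H^s_c(N;E^\vee_tM)=0$ for $s>0$, and that $(E_0^\vee M)^N\to B^N$ is surjective. These cohomology groups form the $E_2$-page of the $K(n)$-local $E$-based Adams spectral sequence of $M(\GG/N)$, by \cite{BH} and Shapiro's lemma. So $h$ lifts to an element $y\in\pi_0M(\GG/N)$.

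Let $P$ be a Sylow $p$-subgroup of $U/N$. The $\Einf$-structure provides a norm of $y$ in $\pi_0M(\GG/N)^{hP}$, which restricts to $\prod_{g\in P}gy$. Transfer it to $M(\GG/N)^{h(U/N)}=M(X)$ and divide by the index of $P$. The result maps to $h^{|P|}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

We will construct the section on the finite stages $S(X_i)$.

\begin{dfn}
A \emph{marked set} is a finite continuous $\GG$-set $X$ with a $\GG$-map $\pi:X_\infty\to X$. A \emph{partial section} on $X$ is a homotopy class $f:S(X)\to M$ such that $\sigma f$ induces $\pi^*:\Map(X,k)\to C(X_\infty,k)$ on $K_0$.
\end{dfn}

Along a map of marked sets $X'\to X$, a partial section on $X'$ restricts to one on $X$.

\begin{lem}\label{lem:exist}
Let $X$ be a marked set. There is an element $g\in B(X)^\GG$ such that $\sigma_*g(a)$ is the characteristic function of $\pi^{-1}(a)$ for each $a\in X$. Moreover, $X$ admits a partial section.
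\end{lem}

\begin{proof}
The characteristic functions form an invariant idempotent of $\Map(X,C(X_\infty,k))$. Lift it to $B(X)$, and let $g$ be the product of the finitely many translates of the lift. By Lemma \ref{lem:power}, a power of $g$ lifts to $\tilde g\in\pi_0M(X)$. The composite
\[S(X)\to M(X)\xrightarrow{\ \tilde g\ }M(X)\xrightarrow{\ \tr\ }M\]
is a partial section.
\end{proof}

\begin{lem}\label{lem:extend}
Let $q:X'\to X$ be a map of marked sets which is surjective on $H$-fixed points for every finite subgroup $H\subset\Aut(G_0)$. Then every partial section on $X$ extends to a partial section on $X'$.
\end{lem}

\begin{proof}
We first show that $\Tr:B(X')^\GG\to B(X)^\GG$ is surjective. Its image is an ideal, so it suffices to show that this ideal does not vanish at any geometric point $(x,a)$ of $B(X)$. Here $x$ is a geometric point of $B$ and $a\in X$. The stabilizer $H$ of $(x,a)$ is finite. It acts trivially on $k$, so it lies in $\Aut(G_0)$. Choose an $H$-fixed point $a'$ above $a$.

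Evaluating the trace at $(x,a)$ gives the sum of the ring homomorphisms on $B(X')^\GG$ defined by the points $(x,b)$, for $b\in q^{-1}(a)$. Only one of these points lies in the orbit of $(x,a')$. Its homomorphism therefore occurs exactly once, and the sum is nonzero by linear independence of characters.

Choose an invariant $h_0$ with $\Tr h_0=1$. Let $g\in B(X')^\GG$ be as in Lemma \ref{lem:exist}, and put $h=g+(1-\Tr g)h_0$. Then $\Tr h=1$. For $\xi\in X_\infty$ and $b\in q^{-1}(\pi(\xi))$, we have
\begin{equation}\label{eq:delta}
(\sigma_*h(b))(\xi)=\begin{cases}1&\text{if }b=\pi'(\xi),\\0&\text{otherwise,}\end{cases}
\end{equation}
where $\pi'$ is the marking of $X'$. Both properties are preserved by $h\mapsto h^p$, so we may assume that $h$ lifts to $\tilde h\in\pi_0M(X')$. The element $\tr\tilde h$ maps to $1\in B(X)$ and is thus a unit. Hence
\[r=(\tr\tilde h)^{-1}\tr(\tilde h\cdot-)\]
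is an $M(X)$-linear retraction of $M(X)\to M(X')$.

Given a partial section $f$ on $X$, extend it $M$-linearly to $M(X)$, precompose with $r$, and restrict to $S(X')$. The resulting map extends $f$. On $K_0$ it sends $\phi\in\Map(X',k)$ to $\sum_b\phi(b)\,h(b)\,f_*(1_{q(b)})$. By \eqref{eq:delta}, $\sigma_*$ carries this to $\phi\circ\pi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $P_i$ be the set of partial sections on $X_i$. It is nonempty by Lemma \ref{lem:exist}. We claim that the tower $(P_i)$ is Mittag-Leffler.

The finite subgroups of $\Aut(G_0)$ have bounded order, so by the Skolem--Noether theorem they fall into finitely many conjugacy classes. Given $i$, we can therefore choose $j\geq i$ such that, for every finite $H$, the image of $X_l^H\to X_i^H$ is independent of $l\geq j$. For such $l$, the projection $X_j\times_{X_i}X_l\to X_j$ satisfies the hypothesis of Lemma \ref{lem:extend}. So any $f\in P_j$ extends to the fiber product. Restricting the extension to $X_l$ gives an element of $P_l$ with the same image in $P_i$ as $f$. This proves the claim.

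Thus $\lim P_i$ is nonempty. An element of it extends to a map $f:Y\to M$, and $\sigma f$ induces the identity on $K_*Y$. So $\sigma f$ is an equivalence and $f(\sigma f)^{-1}$ is a section.
\end{proof}

\section{The obstruction group}\label{sec:obst}

In this section we prove Theorem \ref{thm:main}.

\begin{cnv}
Everything is localized at $p$, and $\otimes$ now denotes the $p$-completed smash product. A map of $\Einf$-rings $A\to A'$ with fiber $I$ is \emph{descendable} if $I^{\otimes_A m}\to A$ is null for some $m$. In that case modules satisfy descent along $A\to A'$. The descent spectral sequences then have a horizontal vanishing line at a finite page, uniformly in the module \cite[\S\S3--4]{MatG}.
\end{cnv}

We need two computations from the literature.

\begin{thm}\label{thm:inputs}
\begin{enumerate}
\item \textup{(Hovey--Ravenel \cite{HR})} There is a nonzero finite $p$-local spectrum $Z$ with even cells such that $\MUs\wedge Z$ is a wedge of suspensions of $\mathrm{BP}$.
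\item \textup{(Kitchloo--Laures \cite{KL})} For $n=1,2$, the map $K(n)_*\mathrm{BU}\langle6\rangle\to K(n)_*\mathrm{BString}$ is surjective. In particular, its target is even.
\end{enumerate}
\end{thm}

At odd primes, (2) holds simply because $\mathrm{BString}$ is a retract of $\mathrm{BU}\langle6\rangle$. By (1) and the thick subcategory theorem, $\MUs$ lies in the thick subcategory generated by $\MP$-modules. Hence $\MUs\to\MUs\wedge\MP$ is descendable, as is every base change of it.

\subsection{The periodicity class}

The next lemma is in the spirit of Hovey's work on $v_n$-elements \cite{Hov}.

\begin{lem}\label{lem:lift}
Let $u$ be a section of $\omega^t$ on a closed substack of $\Mth$. Then some power of $u$ is the image of an element of $\pi_*\MUs$.
\end{lem}

\begin{proof}
The spectrum $Z$ defines a vector bundle on $\Mth$, of rank $d$ say. Let $\mathcal E$ be its sheaf of endomorphisms. The corresponding comodule algebra $\MP_*(\MUs\wedge Z\wedge DZ)$ is relatively injective, and hence so is every module over it in comodules. Thus $\mathcal F\otimes\mathcal E$ has no higher cohomology for any quasicoherent sheaf $\mathcal F$.

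It follows that the scalar $u$ lifts to a global section of $\omega^t\otimes\mathcal E$. Its determinant is a global section of $\omega^{dt}$ lifting $u^d$. It also follows that $d$ annihilates $H^s(\Mth,\omega^*)$ for $s>0$, since multiplication by $d$ on $\mathcal O$ factors through $\mathcal E$. So if a class $y$ on the zero line of the Adams--Novikov spectral sequence of $\MUs$ survives to $E_r$, then $y^d$ survives to $E_{r+1}$. The vanishing line completes the proof.
\end{proof}

\begin{cnstr}
By Lemma \ref{lem:lift}, choose $\delta_0\in\pi_*\MUs$ which restricts on the locus $\varrho=0$ to a power of the discriminant of $C(G,s)$. Its Witten genus is a power of $\Delta$.

Let $\mathfrak a\subset\Lambda$ be the kernel of the map to $\MP_0\TMF$, and let $\mathfrak b=(p,v_1,v_2)$. Elliptic curves have height at most two, so Lemma \ref{lem:onto} shows that some $\delta_0^e$ vanishes modulo $\mathfrak a+\mathfrak b$. On the closed substack defined by $\mathfrak a\cap\mathfrak b$ there is thus a section which is $\delta_0^e$ modulo $\mathfrak a$ and $0$ modulo $\mathfrak b$. Lift a power of it to $\delta_1\in\pi_*\MUs$, and put $\delta=\delta_0\delta_1$.

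The Witten genus of $\delta$ is a power of $\Delta$, so $\sigma(\delta)$ is a unit. We write
\[A=\MS[\delta^{-1}]^\wedge_p,\qquad T=\TMF^\wedge_p,\qquad J=\operatorname{fib}(\sigma:A\to T).\]
\end{cnstr}

Since $\delta$ vanishes modulo $\mathfrak b$, every $\MUs[\delta^{-1}]$-module $Q$ satisfies
\begin{equation}\label{eq:v2}
\MP/(p,v_1)\wedge Q\simeq v_2^{-1}\MP/(p,v_1)\wedge Q.
\end{equation}
Recall also that $v_n^{-1}\MP/(p,\dots,v_{n-1})$ is a wedge of suspensions of $K(n)$.

The obstruction to a section of $\sigma$ is the boundary map $o:T\to\Sigma J$, an element of $\pi_{-1}F(T,J)$. The parity statement we need is the following.

\begin{prop}\label{prop:parity}
If $p\geq5$, then $\pi_{-1}F(T,J)=0$. If $p=2$ or $3$, there is an element $w\in\pi_*A$, of degree divisible by $4$, such that:
\begin{enumerate}
\item the image of $w$ in $\pi_*(\MP\otimes A)/p$ is a positive power of $v_1$;
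\item $w$ annihilates $\pi_nF(T,J)$ for all $n\equiv-1\bmod4$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:parity}]
We may assume that $p\leq3$. Let $Q$ be the fiber of $J\to L_{K(2)}J$. It is a $p$-complete, $K(2)$-acyclic $A$-module. The elements $p$ and $v_1$ act nilpotently on $\MP\wedge Q/(p,w)$, and its quotient by $(p,v_1)$ vanishes by \eqref{eq:v2}. So $\MP\wedge Q/(p,w)=0$. By descendability and $p$-completeness, $Q/w=0$.

The map $J\to J/w$ therefore factors through $L_{K(2)}J$. By Theorem \ref{thm:K2}, the map $T\to L_{K(2)}T$ lifts to $L_{K(2)}A$, so $o$ vanishes in $\pi_{-1}F(T,L_{K(2)}J)$. It then vanishes in $\pi_{-1}F(T,J/w)$, which means that $o=wo'$ for some $o'\in\pi_{-1-|w|}F(T,J)$. Hence $o=0$.
\end{proof}

\subsection{An even Galois cover}

For a $p$-complete spectrum $Q$, evenness of $Q/p$ is equivalent to $\pi_*Q$ being even and torsion-free. Put $A^n=A\otimes\MP^{\otimes(n+1)}$. The automorphism $[-1]$ of the universal formal group acts on $\pi_0A^0$ by a map of $\MP_0$-algebras.

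\begin{lem}\label{lem:even}
The spectrum $A^0/p$ is even, and $[-1]$ acts trivially on $\pi_0A^0$.
\end{lem}

\begin{proof}
Let $A'=\MUs[\delta^{-1}]$. By Theorem \ref{thm:inputs}(2) and the Thom isomorphism, $A'\to A$ is surjective on $K(1)$- and $K(2)$-homology. Using \eqref{eq:v2} and the flatness of $\MP_*A'$, we deduce that
\[\MP_*A'\to\pi_*(A^0/(p,v_1))\qquad\text{and}\qquad v_1^{-1}\MP_*A'\to v_1^{-1}\pi_*(A^0/p)\]
are surjective. The first map factors through $\pi_*(A^0/p)$, so $v_1$ acts injectively on $\pi_*(A^0/p)$. The second then shows that $A^0/p$ is even. By induction on $a$, the ring $\pi_*A^0/p^a$ embeds in its localization at $v_1$, which is a quotient of $v_1^{-1}\MP_*A'$.

It thus suffices to show that $[-1]$ preserves the cubical structure over $\pi_0A^0$. As this ring is torsion-free, we may check rationally. A rational string orientation extends to $\mathrm{MSO}$, so its cubical structure is $s_z$ for a coordinate with $[-1]^*z=-z$. Finally, $s_{-z}=s_z$.
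\end{proof}

Let $\ell=3$ if $p\neq3$, and $\ell=4$ if $p=3$. Put $\Gamma=\mathrm{GL}_2(\Z/\ell)$, and let $\M(\ell)\to\Mell$ be the $\Gamma$-torsor of full level structures. The stack $\M(\ell)$ is an affine scheme.

\begin{prop}\label{prop:cover}
There is a faithful $\Gamma$-Galois extension $A\to R$ of $p$-complete $\Einf$-rings with the following properties.
\begin{enumerate}
\item The map $R^{hH}\to R$ is descendable for every subgroup $H\subset\Gamma$.
\item The ring $R$ is weakly periodic, $R/p$ is even, and the formal group over $\pi_0R/p$ has height at most two.
\item The element $-1\in\Gamma$ acts trivially on $\pi_0R$, and acts by $[-1]$ on the formal group.
\item The stabilizer in $\Gamma$ of a geometric point of $\Spec\pi_0R/p$ acts faithfully on the formal group at that point.
\item The map $J_R:=J\otimes_AR\to R$ is injective on homotopy groups.
\end{enumerate}
\end{prop}

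\begin{proof}
By Lemma \ref{lem:even}, all the $A^n/p$ are even. For $a\geq1$, the simplicial scheme $\Spec\pi_0A^\bullet/p^a$ presents a stack $\mathcal X_a$ which is affine over $\Mfg$. The map $\mathcal X_a\to\Mth$ is a map of stacks affine over $\Mfg$, so it is affine too. By Lemma \ref{lem:even} again, $[-1]$ is an automorphism of every object of $\mathcal X_a$.

The automorphism $[-1]$ preserves the section $\varrho$ and acts on $\omega^5$ by $-1$. So $\varrho=0$ over the torsion-free rings $\pi_0A^n$. Construction \ref{cnstr:curve} therefore gives compatible Weierstrass cubics over these rings. They are smooth because $\delta_0$ is invertible. We obtain maps
\[\rho:\mathcal X_a\to\Mell.\]
The pullback of $\rho$ to the scheme of smooth Weierstrass equations is the stack of objects of $\mathcal X_a$ with a frame. This is affine by Lemma \ref{lem:frames}(2). Hence $\rho$ is affine, and
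\[\mathcal Y_a=\mathcal X_a\times_{\Mell}\M(\ell)\]
is an affine scheme.

Level structures on the curves just constructed define finite \'etale $\Gamma$-Galois extensions of the rings $\pi_0A^n$. By the topological invariance of \'etale algebras \cite[\S7.5]{HA}, these lift to a cartesian cosimplicial $\Einf$-algebra $R^\bullet$ over $A^\bullet$ with an action of $\Gamma$. Descent along $A\to A^0$ gives a faithful Galois extension $R=\operatorname{Tot}R^\bullet$ with $R\otimes_AA^n\simeq R^n$.

(1) The map $R^{hH}\otimes\MP\to R\otimes\MP$ is finite \'etale and faithfully flat, so it has a linear retraction. The map from the fiber of $R^{hH}\to R$ to $R^{hH}$ therefore factors through the fiber of $R^{hH}\to R^{hH}\otimes\MP$. This last extension is descendable, and (1) follows.

(2) The spectral sequence $H^s(\mathcal Y_a,\omega^t)\Rightarrow\pi_{2t-s}(R/p^a)$ is concentrated on the zero line. So $\Spec\pi_0R/p^a=\mathcal Y_a$ and $\pi_{2t}R=\omega^t$. The bound on the height holds because $\delta$ vanishes modulo $(p,v_1,v_2)$.

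(3) The automorphism of the curve over $\pi_0A^0$ induced by $[-1]$ acts by $-1$ on $\omega$. Over a torsion-free ring, this forces it to be inversion. So $[-1]$ gives a natural isomorphism $(\xi,\alpha)\cong(\xi,-\alpha)$, for $\xi$ an object of $\mathcal X_a$ and $\alpha$ a level structure on $\rho(\xi)$. This proves (3).

(4) The stabilizer is the automorphism group of the corresponding point of $\mathcal X_1=\mathcal Y_1/\Gamma$, and $\mathcal X_1\to\Mfg$ is representable.

(5) The map $\sigma$ induces $\Mell\otimes\F_p\to\mathcal X_1$, and this is a section of $\rho$ modulo $p$ by Construction \ref{cnstr:curve}. As in (2), it follows that $(T\otimes_AR)/p$ is even, with homotopy groups $H^0(\M(\ell)\otimes\F_p,\omega^*)$. The map from $\pi_*(R/p)$ is restriction along a section of $\mathcal Y_1\to\M(\ell)\otimes\F_p$, so it is surjective. By $p$-completeness, $\pi_*R\to\pi_*(T\otimes_AR)$ is surjective.
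\end{proof}

\begin{cor}\label{cor:N}
Let $N=F(T,J_R)$, so that $F(T,J)=N^{h\Gamma}$. Then $\pi_*N$ is even and torsion-free, and $-1\in\Gamma$ acts on $\pi_{2t}N$ by $(-1)^t$.
\end{cor}

\begin{proof}
By Recollection \ref{rec:TMF}, $\pi_*(R\wedge\TMF)$ is even and flat over $\pi_*R$. Its degree zero part classifies elliptic curves $C$ with an isomorphism between $\widehat C$ and the formal group of $R$. Since $[-1]$ extends to $C$, the element $-1\in\Gamma$ acts trivially on it.

By Lemma \ref{lem:proj} below, $\pi_0(R\otimes T)/p$ is projective over $\pi_0R/p$. It becomes free after adding a free module, by the Eilenberg swindle. Lifting a basis shows that $R\otimes T$ is a retract of a $p$-completed sum of copies of $R$. Hence
\[\pi_*N=\Hom_{\pi_0R}(\pi_0(R\otimes T),\pi_*J_R).\]
The claims now follow from parts (2), (3) and (5) of Proposition \ref{prop:cover}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:parity}}

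If $p\geq5$, then $|\Gamma|=48$ is invertible, so $N^{h\Gamma}$ is even by Corollary \ref{cor:N}. Assume from now on that $p=2$ or $3$, and write $C_2=\{\pm1\}\subset\Gamma$.

\begin{lem}\label{lem:w}
There is an element $w_0$ in the image of the transfer $\pi_*R^{hC_2}\to\pi_*A$ whose image in $\pi_*R/p$ is $v_1^m$, for some positive multiple $m$ of $4$.
\end{lem}

\begin{proof}
At these primes, the torsion subgroup of $\Z_p^\times$ is $\{\pm1\}$. By Proposition \ref{prop:cover}(4), $\Gamma/C_2$ therefore acts freely on the affine open subscheme of $\Spec\pi_0R/p$ where $v_1$ is invertible. So this subscheme carries a function of trace $1$. Clearing denominators, we find $b\in\pi_*R$ with
\[\sum_{\gamma\in\Gamma/C_2}\gamma b\equiv v_1^m\mod p,\]
where $m$ is a positive multiple of $4$. We may replace $(b,m)$ by $(b^p,pm)$.

After finitely many such replacements, $b$ lifts to $\pi_*R^{hC_2}$. For $p=3$ this is immediate. For $p=2$ it follows from the Leibniz rule, because the homotopy fixed point spectral sequence has a vanishing line and is killed by $2$ in positive filtration. Let $w_0$ be the transfer of a lift.
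\end{proof}

\begin{lem}\label{lem:C2}
A fixed power of $w_0$ annihilates $\pi_nN^{hC_2}$ for all $n\equiv-1\bmod4$.
\end{lem}

\begin{proof}
For $p=3$ these groups vanish, so let $p=2$. Consider the spectral sequence
\[E_2^{s,2t}=H^s(C_2;\pi_{2t}N)\Rightarrow\pi_{2t-s}N^{hC_2}.\]
By Corollary \ref{cor:N}, we have $E_2=E_3$, and this group vanishes unless $s\equiv t\bmod2$. When $s\equiv t$, it is $\pi_{2t}N$ for $s=0$ and $(\pi_{2t}N)/2$ for $s>0$. In particular, only $s\equiv3\bmod4$ contributes to the stems in question.

Since $R$ is complex orientable, the Adams--Novikov spectral sequence of the sphere maps to the homotopy fixed point spectral sequence of $R$, and so acts on ours. In the former we have $d_3\alpha_3=\alpha_1^4$ \cite[Chapter 5]{Rav}. The class $\alpha_1$ is the Bockstein of $v_1$, so its image is $v_1$ times the generator of $H^1(C_2;\Z^{\mathrm{sgn}})$. Under the identifications above, $\alpha_1^4$ thus acts as multiplication by $v_1^4$, preceded by reduction modulo $2$ when $s=0$.

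Let $x\in E_3^{s,2t}$ be a $d_3$-cycle with $s\geq3$. As $w_0$ is divisible by $v_1^4$ modulo $2$, we can write
\[w_0\alpha_3x=\alpha_1^4y\]
with $y$ in filtration $s-3$. Applying $d_3$ gives $\alpha_1^4(w_0x-d_3y)=0$. Hence $w_0(w_0x-d_3y)=0$, that is, $w_0^2x=d_3(w_0y)$.

So $w_0^2$ annihilates $E_4^{s,*}$ for $s\geq3$. By Proposition \ref{prop:cover}(1), the filtration on $\pi_nN^{hC_2}$ is finite, of length bounded independently of $n$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:parity}]
Since $w_0$ is a transfer, Frobenius reciprocity shows that it annihilates the kernel of $\pi_*N^{h\Gamma}\to\pi_*N^{hC_2}$. Together with Lemma \ref{lem:C2}, this gives a power $w$ of $w_0$ satisfying (2). Property (1) follows from Lemma \ref{lem:w}, because $\pi_*A^0/p\to\pi_*R^0/p$ is injective.
\end{proof}

\section{The Conner--Floyd map}

In this section we prove Theorem \ref{thm:CF}. Let $p=2$ or $3$, and return to the notation $E$, $K$, $k$, $G_0$ of the proof of Theorem \ref{thm:K2}. The supersingular curve has an automorphism $g$ of order $4$ if $p=2$, and of order $3$ if $p=3$. It acts on $E$ fixing the map $\TMF\to E$. It acts trivially on $K_*$ because its order is a power of $p$.

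Let $B=K_0\MS$. The orientation gives a $g$-invariant point $\epsilon:B\to k$. It also gives a $g$-equivariant Thom isomorphism of rings $B\cong K_0\mathrm{BString}$, which carries $\epsilon$ to the augmentation.

\begin{lem}\label{lem:derivation}
There is a $k$-linear derivation $\partial:B\to k$ at $\epsilon$ with $\partial\circ g\neq\partial$.
\end{lem}

\begin{proof}
Such derivations correspond to primitive classes in $K^0\mathrm{BString}$, so we need a primitive class which $g$ moves. Let $\phi$ be a function on $G_0$ vanishing at the origin. There is a primitive class in $K^0\mathrm{BU}$ whose value on $L-1$, for a line bundle $L$, is $\phi(L)$. Pull it back along complexification to a class $\kappa\in K^0\mathrm{BString}$.

The virtual bundle $\prod_{i=1}^3(L_i-1)$ defines a map $(\mathbb{CP}^\infty)^3\to\mathrm{BU}\langle6\rangle\to\mathrm{BString}$. The pullback of $\kappa$ is the third difference
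\[\psi(a+b+c)-\psi(a+b)-\psi(a+c)-\psi(b+c)+\psi(a)+\psi(b)+\psi(c)\]
of the function $\psi=\phi+\phi\circ[-1]$.

Over any $k$-algebra, an additive function $\chi$ on $G_0$ satisfies $\chi\circ[p]=0$, and so is zero. If the third difference of a function vanishes, then its second difference is additive in each variable, hence zero. The function is then itself additive, hence zero. It therefore suffices to choose $\phi$ with $\psi\circ g\neq\psi$. This is possible by linear independence of characters, since $1,-1,g,-g$ are distinct automorphisms of $G_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CF}]
Let $\partial'=\partial\circ g-\partial$, extended $K_*$-linearly to $K_*\MS$. It is a nonzero derivation at $\epsilon$. It vanishes on the image of $\pi_*\MS$, which is $g$-invariant. For a spectrum $X$, define
\[\theta:\MS_*(X)\to K_*\MS\otimes_{K_*}K_*X\xrightarrow{\ \partial'\otimes1\ }K_*X.\]
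The Leibniz rule gives $\theta(mx)=\epsilon(m)\theta(x)$ for $m\in\MS_*$. So $\theta$ factors through the source of $c_X$.

The map $B\to K_0\TMF$ is surjective, by the proof of Theorem \ref{thm:K2}. Its target is spanned by idempotents and so has no nonzero derivations. Hence $\partial'$ is nonzero on its kernel. There is therefore a map from a finite spectrum $W$ to the fiber of $\sigma$ such that the composite
\[K_*W\to K_*\MS\xrightarrow{\ \partial'\ }K_*\]
is nonzero. Let $X=DW$, and let $x\in\MS_0(X)$ correspond to $W\to\MS$. Then $c_X(x\otimes1)=0$, while $\theta(x)\in K_*X=\Hom_{K_*}(K_*W,K_*)$ is the displayed composite. So $x\otimes1$ is nonzero, even after localization at $p$. A suspension of $X$ is the suspension spectrum of a finite complex.
\end{proof}

\appendix
\section{Projectivity of the homology of $\TMF$}

The following lemma was used in Corollary \ref{cor:N}. It is a relative of the freeness theorems of Adams--Clarke \cite{AC} and Baker \cite{Bak}.

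\begin{lem}\label{lem:proj}
Let $G$ be a formal group of height at most two over an $\F_p$-algebra $B$. Then the ring of functions on $\Spec B\times_{\Mfg}\Mell$ is a projective $B$-module.
\end{lem}

\begin{proof}
Let $V=\overline\F_p[\![u]\!]$ carry the universal deformation in characteristic $p$ of a supersingular formal group $G_0$. Then $\Spec V$ is faithfully flat and affine over the stack of formal groups of height at most two in characteristic $p$. Projectivity descends along faithfully flat ring maps \cite{RG}, so we may take $B=V$.

Let $O$ be the ring in question. It is a countably generated torsion-free $V$-module. By a theorem of Kaplansky \cite{Kap}, such a module over a complete discrete valuation ring is the sum of a free module and a divisible module. It therefore suffices to show that the ideal $\mathfrak d=\bigcap_nu^nO$ is zero.

Over an algebraic closure of $V[u^{-1}]$, the formal group becomes $\widehat{\mathbb G}_m$, and $\Spec O$ becomes the Igusa tower. This is an integral scheme by Igusa's theorem \cite[\S4.3]{Katz}, and its function field is algebraic over that of the $j$-line. So $O$ is a domain, algebraic over $V[j]$. If $\mathfrak d\neq0$, it follows that $\mathfrak d$ contains a nonzero polynomial $q(j)\in V[j]$.

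By the Serre--Tate theorem, the universal deformation is the formal group of an elliptic curve over $V$ with nonconstant $j$-invariant $j_0$. Translating by $\gamma\in\Aut(G_0)$ gives a $V$-algebra map $O\to V$ sending $j$ to $\gamma(j_0)$. Any such map kills $\mathfrak d$. Hence the orbit of $j_0$ consists of roots of $q$, and is finite.

Only finitely many $\overline\F_p$-algebra automorphisms of $V$ fix the nonconstant series $j_0$. So a subgroup of finite index in $\Aut(G_0)$ acts trivially on $V$. This subgroup then acts faithfully on the universal deformation, and thus on its generic fiber, which has height one. It is therefore abelian. But $\Aut(G_0)$ is the unit group of an order in a quaternion algebra over $\mathbb Q_p$, and has no abelian subgroup of finite index. Hence $\mathfrak d=0$.
\end{proof}

\begin{thebibliography}{MatG}

\bibitem[ABP]{ABP} D. W. Anderson, E. H. Brown and F. P. Peterson, \emph{The structure of the Spin cobordism ring}, Ann. of Math. 86 (1967).

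\bibitem[AC]{AC} J. F. Adams and F. W. Clarke, \emph{Stable operations on complex $K$-theory}, Illinois J. Math. 21 (1977).

\bibitem[AHR]{AHR} M. Ando, M. J. Hopkins and C. Rezk, \emph{Multiplicative orientations of $KO$-theory and of the spectrum of topological modular forms}, preprint (2010).

\bibitem[AHS]{AHS} M. Ando, M. J. Hopkins and N. P. Strickland, \emph{Elliptic spectra, the Witten genus and the theorem of the cube}, Invent. Math. 146 (2001).

\bibitem[Bak]{Bak} A. Baker, \emph{$I_n$-local Johnson--Wilson spectra and their Hopf algebroids}, Doc. Math. 5 (2000).

\bibitem[Beh]{Beh} M. Behrens, \emph{The construction of tmf}, in: Topological modular forms, Math. Surveys Monogr. 201, AMS (2014).

\bibitem[BH]{BH} T. Barthel and D. Heard, \emph{The $E_2$-term of the $K(n)$-local $E_n$-Adams spectral sequence}, Topology Appl. 206 (2016).

\bibitem[Dev1]{Dev1} S. Devalapurkar, \emph{The Ando--Hopkins--Rezk orientation is surjective}, preprint (2019).

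\bibitem[Dev2]{Dev2} S. Devalapurkar, \emph{Higher chromatic Thom spectra via unstable stable homotopy theory}, Algebr. Geom. Topol. 24 (2024).

\bibitem[DH]{DH} E. S. Devinatz and M. J. Hopkins, \emph{Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups}, Topology 43 (2004).

\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra} (2017).

\bibitem[HH]{HH} M. J. Hopkins and M. Hovey, \emph{Spin cobordism determines real $K$-theory}, Math. Z. 210 (1992).

\bibitem[Hop]{Hop} M. J. Hopkins, \emph{Algebraic topology and modular forms}, Proceedings of the ICM, Beijing (2002).

\bibitem[Hov]{Hov} M. Hovey, \emph{$v_n$-elements in ring spectra and applications to bordism theory}, Duke Math. J. 88 (1997).

\bibitem[HR]{HR} M. Hovey and D. C. Ravenel, \emph{The $7$-connected cobordism ring at $p=3$}, Trans. Amer. Math. Soc. 347 (1995).

\bibitem[HSa]{HSa} M. Hovey and H. Sadofsky, \emph{Invertible spectra in the $E(n)$-local stable homotopy category}, J. London Math. Soc. 60 (1999).

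\bibitem[HSt]{HSt} M. Hovey and N. P. Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. 139 (1999).

\bibitem[Kap]{Kap} I. Kaplansky, \emph{Infinite abelian groups}, University of Michigan Press (1954).

\bibitem[Katz]{Katz} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. 350 (1973).

\bibitem[KL]{KL} N. Kitchloo and G. Laures, \emph{Real structures and Morava $K$-theories}, $K$-Theory 25 (2002).

\bibitem[Lau]{Lau} G. Laures, \emph{$K(1)$-local topological modular forms}, Invent. Math. 157 (2004).

\bibitem[LS]{LS} G. Laures and B. Schuster, \emph{Towards a splitting of the $K(2)$-local string bordism spectrum}, Proc. Amer. Math. Soc. 147 (2019).

\bibitem[MatG]{MatG} A. Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).

\bibitem[MatH]{MatH} A. Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. 18 (2016).

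\bibitem[MM]{MM} A. Mathew and L. Meier, \emph{Affineness and chromatic homotopy theory}, J. Topol. 8 (2015).

\bibitem[Och]{Och} S. Ochanine, \emph{Modules de $SU$-bordisme. Applications}, Bull. Soc. Math. France 115 (1987).

\bibitem[Rav]{Rav} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press (1986).

\bibitem[RG]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971); see also the Stacks Project, Tag 05A9.

\bibitem[Sen]{Sen} A. Senger, \emph{Obstruction theory and the level $n$ elliptic genus}, Compos. Math. 159 (2023).

\bibitem[Tok]{Tok} L. Tokic, \emph{$K(2)$-local splittings of finite Galois extensions of $MU\langle6\rangle$ and $MString$}, preprint.

\end{thebibliography}

\end{document}
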